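\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pw}{\mathcal{P}_w}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\uj}{{\underline{j}}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{MV polytopes of highest vertex $w$ and generalized minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

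\begin{abstract}
The vertices $\mu_v$ of an MV polytope are indexed by the Weyl group. Dykes proved that if $\mu_w$ is the highest vertex, then each $\mu_v$ equals $\mu_{v_w}$, where $v_w$ is the longest prefix of $v$ lying below $w$ in the Bruhat order. We give a short proof which is the same in all types. It is an induction down the weak order, and its key step is an inequality obtained by differentiating a generalized minor along a root subgroup. It uses no preprojective algebras, folding or crystals.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group. The cycles of Mirkovi\'c and Vilonen \cite{MV07} in the affine Grassmannian of $G$ give bases for the representations of the Langlands dual group. Anderson \cite{And03} proposed to study them through their moment polytopes, now known as MV polytopes. Kamnitzer \cite{Kam10} characterized these polytopes by tropicalizing the Pl\"ucker relations of Berenstein and Zelevinsky \cite{BZ97}.

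An MV polytope has vertices $(\mu_v)_{v\in W}$ indexed, possibly with repetition, by the Weyl group. Dykes \cite{Dyk25} studied the set $\Pw$ of MV polytopes satisfying $\mu_w=\mu_{w_0}$. The main theorem of that paper says that this one coincidence forces many others. Write $\le$ for the Bruhat order and $\le_R$ for the right weak order.

\begin{maintheorem}[Lemma \ref{lem:bruhat}, Theorem \ref{thm:main}, Corollary \ref{cor:main}]\label{thm:A}
For all $v,w\in W$, the set $\{x\in W: x\le_R v,\ x\le w\}$ has a unique longest element $v_w$. If $P\in\Pw$, then $\mu_v=\mu_{v_w}$ for all $v\in W$. In particular, $P=\conv\{\mu_v: v\le w\}$.
\end{maintheorem}

The proof in \cite[Section 4]{Dyk25} starts from generalized diagonal inequalities. These are obtained in simply-laced type by an argument of Baumann with preprojective algebra modules, and in the other types by folding. They are then combined with Saito reflections on the crystal $B(\infty)$ to locate zeros in every Lusztig datum. Finally, the positions of the zeros are related to $v_w$ through rightmost subwords and the Demazure product. We know of no other proof that covers all types. In type $A$, a further link between MV polytopes and Bruhat intervals has been found by Boretsky, Dykes and Kamnitzer \cite{BDK26}.

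We prove Theorem \ref{thm:A} directly from the Pl\"ucker relations that define MV polytopes. Suppose that $vs_i<v$. The minors attached to a reduced word for $v$ ending in $i$ are independent variables. In these variables, the root vector of weight $-v\alpha_i$ acts as an operator of the form $X\,\partial/\partial Y$. Comparing degrees gives an inequality between the data of the polytope at $\mu_v$ and at $\mu_{vs_i}$ (Proposition \ref{prop:reflection}). This inequality carries the equality $\mu_v=\mu_{v_w}$ from $v$ down to $vs_i$.

Several ingredients have precedents. For $v=w_0$, and after replacing $P$ by $-P$, our inequality is essentially one half of a conjecture of Anderson and Mirkovi\'c. Kamnitzer \cite{Kam07} proved that conjecture in type $A$ and disproved it in type $C_3$. Jiang and Sheng \cite{JS17} established the half in question using preprojective algebras. Root subgroups were used by Baumann and Gaussent \cite{BG08} to describe crystal operators on MV cycles. Reading tropical data as valuations is standard; see \cite{Kam10,FG09}. Our recursion for $v_w$ amounts to the Demazure product formula of \cite[Section 4.1]{Dyk25}, taken one letter at a time, and its two cases parallel the two cases for Saito reflections in \cite[Section 4.3]{Dyk25}. It treats $v_w$ as the element below $w$ nearest to $v$, as in the retractions of Lee, Masuda and Park \cite{LMP19}. None of these results is assumed below. What we contribute is the proof of the inequality by differentiation, at every edge and in every type, and the direct deduction of Theorem \ref{thm:A} from it. The separate discussion of reduced double Bruhat cells in \cite[Section 5]{Dyk25} is outside our scope.

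Section \ref{sec:notation} fixes conventions, and Section \ref{sec:MV} recalls the definition of MV polytopes. Section \ref{sec:proof} contains the whole proof.

\section{Notation}\label{sec:notation}

MV polytopes depend only on the root system, so we take $G$ to be simply connected. Fix a maximal torus $T$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators $E_i,F_i$, for $i\in I$. Write $\mathfrak t_\R$ for the real span of the coroots. The reflection in a root $\beta$ is $s_\beta\lambda=\lambda-\langle\beta^\vee,\lambda\rangle\beta$, and $s_i=s_{\alpha_i}$.

The Weyl group $W$ has length function $\ell$ and longest element $w_0$. A product $v=u\cdot y$ is \emph{reduced} if $\ell(v)=\ell(u)+\ell(y)$, and in this case we write $u\le_R v$. We have $ys_i>y$ exactly when $y\alpha_i$ is positive. Inversion preserves the Bruhat order, and multiplication by $w_0$ reverses it. We also use the following textbook facts \cite[Proposition 2.2.7, Theorems 1.5.1 and 3.3.1]{BB05}.

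\begin{description}
\item[Lifting.] If $y\le z$, $ys_i>y$ and $zs_i<z$, then $y\le zs_i$. Consequently $\min\{y,ys_i\}\le zs_i$ whenever $y\le z$.
\item[Exchange.] If $vs_i<v$, then any reduced word for $v$ becomes a reduced word for $vs_i$ when a suitable letter is deleted.
\item[Braid moves.] One can pass between any two reduced words for $v$ by braid moves.
\end{description}

\section{MV polytopes}\label{sec:MV}

Let $\Gamma=\{v\omega_j: v\in W,\ j\in I\}$ be the set of \emph{chamber weights}. Given integers $(M_\gamma)_{\gamma\in\Gamma}$, define a point $\mu_v\in\mathfrak t_\R$ for each $v\in W$ by
\begin{equation}\label{eq:vertex}
\langle\mu_v,v\omega_j\rangle=M_{v\omega_j}\qquad\text{for all } j\in I.
\end{equation}
The \emph{edge inequalities} require that $\mu_{vs_i}-\mu_v\in\Z_{\ge0}\,v\alpha_i^\vee$ for all $v$ and $i$. When they hold, \cite[Proposition 2.2]{Kam10} gives
\begin{equation}\label{eq:polytope}
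P:=\conv\{\mu_v:v\in W\}=\{p\in\mathfrak t_\R:\langle p,\gamma\rangle\ge M_\gamma\text{ for all }\gamma\in\Gamma\}.
\end{equation}
Such a $P$ is a \emph{GGMS polytope}, with \emph{vertex data} $(\mu_\bullet)$ and \emph{hyperplane data} $(M_\bullet)$. Each step up the weak order adds a non-negative multiple of a positive coroot to the vertex. Hence
\begin{equation}\label{eq:between}
u\le_R x\le_R v\ \text{ and }\ \mu_u=\mu_v\quad\Longrightarrow\quad\mu_x=\mu_u.
\end{equation}

MV polytopes are singled out by relations among generalized minors. Let $\xi_{\omega_j}$ be a highest weight vector of the fundamental representation $V(\omega_j)$. Lift $s_i$ to $\overline{s_i}=\exp(-E_i)\exp(F_i)\exp(-E_i)$, and lift $v\in W$ to $\overline v\in G$ along a reduced word. For $\gamma=v\omega_j$, the vector $\xi_\gamma=\overline v\,\xi_{\omega_j}$ depends only on $\gamma$. The \emph{generalized minor} $\Delta_\gamma$ is the nonzero regular function on $G$ given by
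\[
\Delta_\gamma(g)=\text{the coefficient of $\xi_{\omega_j}$ in the weight decomposition of $g\,\xi_\gamma$}.
\]
For a reduced word $\ui=(i_1,\dots,i_m)$ of $v$, put
\[
\Gamma^\ui=\{s_{i_1}\cdots s_{i_k}\omega_j: 0\le k\le m,\ j\in I\},
\qquad
\Gamma^v=\{u\omega_j: u\le_R v,\ j\in I\}.
\]
Thus $\Gamma^v$ is the union of the sets $\Gamma^\ui$ over all reduced words $\ui$ of $v$.

Suppose that two reduced words $\ui$ and $\uj$ differ by one braid move. For each $\gamma\in\Gamma^\uj\setminus\Gamma^\ui$ there is a \emph{Pl\"ucker relation}
\begin{equation}\label{eq:plucker}
\Delta_\gamma=R\bigl((\Delta_\delta)_{\delta\in\Gamma^\ui}\bigr),
\end{equation}
where $R$ is an explicit subtraction-free rational expression. These are the rank two identities of \cite[Section 4 and Corollary 6.6]{BZ97}; see also \cite[Theorem 1.16]{FZ99}. Let $R^\trop$ be obtained from $R$ by replacing $+,\times,/$ with $\min,+,-$, and positive constants with $0$.

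\begin{definition}[{\cite[Sections 2.1, 3.2 and 3.3]{Kam10}}]\label{def:MV}
A GGMS polytope is an \emph{MV polytope} if, for each relation \eqref{eq:plucker}, its hyperplane data satisfy the \emph{tropical Pl\"ucker relation}
\begin{equation}\label{eq:tropical}
M_\gamma=R^\trop\bigl((M_\delta)_{\delta\in\Gamma^\ui}\bigr).
\end{equation}
\end{definition}

We will never need the particular form of $R$, nor the customary normalization $\mu_e=0$.

\begin{example}\label{ex:SL3}
For $SL_3$, the chamber weights are the nonempty proper subsets of $\{1,2,3\}$, and $\Delta_\gamma$ is the minor in the top $|\gamma|$ rows and the columns $\gamma$. The move from $(1,2,1)$ to $(2,1,2)$ gives
\[
\Delta_{13}=\frac{\Delta_1\Delta_{23}+\Delta_3\Delta_{12}}{\Delta_2},
\qquad
M_{13}=\min\{M_1+M_{23},\,M_3+M_{12}\}-M_2.
\]
\end{example}

\section{Vertices of MV polytopes of highest vertex $w$}\label{sec:proof}

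Fix $w\in W$, and let $\Pw$ be the set of MV polytopes with $\mu_w=\mu_{w_0}$. We study a single step from $v$ down to $vs_i$, first in the Weyl group and then in the polytope.

\subsection{Nearest elements of a Bruhat interval}

\begin{lemma}\label{lem:bruhat}
For each $v\in W$, the set $\{x: x\le_R v,\ x\le w\}$ has a unique longest element $v_w$. If $v=v_w\cdot y$ and $vs_i<v$, then
\[
(vs_i)_w=\begin{cases} v_w&\text{if } ys_i<y,\\ vs_iy^{-1}&\text{if } ys_i>y.\end{cases}
\]
\end{lemma}

\begin{proof}
Call a reduced product $v=u\cdot y$ \emph{optimal} if $u\le w$ and $y\le x^{-1}v$ for all $x\le w$. In that case $u$ is the required element $v_w$. Indeed, any other $x$ in the set has $x^{-1}v>y$, so $\ell(x)=\ell(v)-\ell(x^{-1}v)<\ell(u)$.

We construct optimal products by descending induction on length, starting from $w_0=w\cdot(w^{-1}w_0)$. Let $v=u\cdot y$ be optimal and let $vs_i<v$. By lifting, $\min\{y,ys_i\}\le x^{-1}vs_i$ for all $x\le w$. If $ys_i<y$, it follows that $vs_i=u\cdot(ys_i)$ is optimal.

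If $ys_i>y$, apply exchange to a reduced word for $u$ followed by one for $y$. The deleted letter cannot belong to $y$, since $ys_i$ is longer than $y$. So we get a reduced product $vs_i=u'\cdot y$ with $u'<u\le w$, and it is optimal.
\end{proof}

\subsection{A reflection inequality}

Choose a root vector $E_\beta$ for each positive root $\beta$. It defines a derivation of the function field $\C(G)$ by
\[
(D_\beta f)(g)=\frac{d}{dt}\Big|_{t=0}f\bigl(g\exp(tE_\beta)\bigr).
\]
Applying $D_\beta^n$ to $\Delta_\gamma$ replaces $\xi_\gamma$ by $E_\beta^n\xi_\gamma$ in its definition. A chamber weight is extremal, so it has multiplicity one and lies at an end of its $\beta$-string. The representation theory of $\mathfrak{sl}_2$ therefore gives
\begin{equation}\label{eq:sl2}
D_\beta\Delta_\gamma=0\ \text{ if }\langle\beta^\vee,\gamma\rangle\ge0,
\qquad
D_\beta^{\,n}\Delta_\gamma\in\C^\times\Delta_{s_\beta\gamma}\ \text{ if }\langle\beta^\vee,\gamma\rangle=-n\le0.
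\end{equation}

For the rest of this subsection, fix $v\in W$ and $i\in I$ with $vs_i<v$, and put $\beta=-v\alpha_i$. Then $\beta$ is positive and $s_\beta v=vs_i$. Choose a reduced word $\ui=(i_1,\dots,i_m)$ for $v$ with $i_m=i$. Let $K\subseteq\C(G)$ be the field generated over $\C$ by the minors $\Delta_\delta$ with $\delta\in\Gamma^\ui$. The first assertion of the next lemma is also contained in \cite[Theorem 1.12]{FZ99}.

\begin{lemma}\label{lem:derivation}
The minors $\Delta_\delta$ with $\delta\in\Gamma^\ui$ are algebraically independent. On $K$ we have
\[
D_\beta=c\,\Delta_{vs_i\omega_i}\,\frac{\partial}{\partial\Delta_{v\omega_i}}\qquad\text{for some } c\in\C^\times.
\]
\end{lemma}

\begin{proof}
Put $v_k=s_{i_1}\cdots s_{i_k}$, $\gamma_k=v_k\omega_{i_k}$ and $\beta_k=v_{k-1}\alpha_{i_k}$. Since $s_{i_k}$ fixes $\omega_j$ for $j\ne i_k$, we can list our minors as the $\Delta_{\omega_j}$ for $j\in I$, followed by $\Delta_{\gamma_1},\dots,\Delta_{\gamma_m}$. The $\Delta_{\omega_j}$ are independent because they restrict to coordinates on $T$.

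For $0\le l<k$, the root $v_l^{-1}\beta_k=s_{i_{l+1}}\cdots s_{i_{k-1}}\alpha_{i_k}$ is positive, so $\langle\beta_k^\vee,v_l\omega_j\rangle\ge0$ for all $j$. Also $\langle\beta_k^\vee,\gamma_k\rangle=-1$. By \eqref{eq:sl2}, $D_{\beta_k}$ kills every minor listed before $\Delta_{\gamma_k}$, and it sends $\Delta_{\gamma_k}$ to a nonzero multiple of $\Delta_{v_{k-1}\omega_{i_k}}$. In characteristic zero, a derivation that kills a subfield kills everything algebraic over it. So $\Delta_{\gamma_k}$ is transcendental over the earlier minors. The formula for $D_\beta$ is the case $k=m$.
\end{proof}

Now let $P$ be any MV polytope, with data $(\mu_\bullet)$ and $(M_\bullet)$. For $\delta\in\Gamma^\ui$, give the variable $\Delta_\delta$ the degree $M_\delta$. For a polynomial $f$ in these variables, let $\nu(f)$ be the least degree of a monomial occurring in $f$, with $\nu(0)=\infty$. Setting $\nu(f/h)=\nu(f)-\nu(h)$ makes $\nu$ a valuation on $K$.

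\begin{lemma}\label{lem:valuation}
For every $\gamma\in\Gamma^v$, we have $\Delta_\gamma\in K$ and $\nu(\Delta_\gamma)=M_\gamma$.
\end{lemma}

\begin{proof}
Call an element of $K$ \emph{positive} if it is a quotient of nonzero polynomials with non-negative real coefficients. Positive elements are closed under $+,\times,/$. Since no cancellation occurs, $\nu$ turns these operations into $\min,+,-$.

Consider the following statement about a reduced word $\uj$ of $v$: for all $\gamma\in\Gamma^\uj$, the minor $\Delta_\gamma$ is a positive element of $K$ of valuation $M_\gamma$. It holds for $\uj=\ui$ by construction. By \eqref{eq:plucker} and \eqref{eq:tropical}, it is preserved by braid moves. So it holds for every reduced word of $v$.
\end{proof}

\begin{proposition}\label{prop:reflection}
If $\gamma$ and $s_\beta\gamma$ both lie in $\Gamma^v$ and $\langle\beta^\vee,\gamma\rangle\le0$, then
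\[
\langle\mu_{vs_i},s_\beta\gamma\rangle-M_{s_\beta\gamma}\ \le\ \langle\mu_v,\gamma\rangle-M_\gamma .
\]
\end{proposition}

\begin{proof}
Put $n=-\langle\beta^\vee,\gamma\rangle$ and $d=M_{vs_i\omega_i}-M_{v\omega_i}$. By Lemma \ref{lem:derivation}, $D_\beta$ either kills a monomial or adds $d$ to its degree. Hence $\nu(D_\beta f)\ge\nu(f)+d$ for polynomials $f$, and by the quotient rule for all $f\in K$. Lemma \ref{lem:valuation} and \eqref{eq:sl2} now give
\begin{equation}\label{eq:degree}
M_{s_\beta\gamma}=\nu(D_\beta^{\,n}\Delta_\gamma)\ge M_\gamma+nd.
\end{equation}
On the other hand, every weight $\lambda$ satisfies
\[
\langle\mu_{vs_i},s_\beta\lambda\rangle=\langle\mu_v,\lambda\rangle-d\,\langle\beta^\vee,\lambda\rangle .
\]
Indeed, both sides are linear in $\lambda$. At $\lambda=v\omega_j$ the identity reads $M_{vs_i\omega_j}=M_{v\omega_j}+d\,\langle\alpha_i^\vee,\omega_j\rangle$, which is trivial for $j\ne i$ and is the definition of $d$ for $j=i$. Take $\lambda=\gamma$ and subtract \eqref{eq:degree}.
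\end{proof}

\begin{example}
In Example \ref{ex:SL3}, take $v=w_0$ and $i=1$, so that $\beta=\alpha_2$. In the variables $\Delta_1,\Delta_{12},\Delta_2,\Delta_{23},\Delta_3$ we have $D_\beta=\Delta_2\,\partial/\partial\Delta_3$, which sends $\Delta_{13}$ to $\Delta_{12}$. So \eqref{eq:degree} says that $M_{12}\ge M_{13}+M_2-M_3$.
\end{example}

\subsection{Vertex data of $\Pw$}

\begin{theorem}\label{thm:main}
If $P\in\Pw$ has vertex data $(\mu_\bullet)$, then $\mu_v=\mu_{v_w}$ for all $v\in W$.
\end{theorem}

\begin{proof}
We use descending induction on length. Since $(w_0)_w=w$, the case $v=w_0$ is the definition of $\Pw$. Suppose that the claim holds for $v$, and let $vs_i<v$. Write $u=v_w$, $u'=(vs_i)_w$ and $v=u\cdot y$. We know that $\mu_v=\mu_u$, and we must show that $\mu_{vs_i}=\mu_{u'}$.

If $ys_i<y$, then $u'=u$ by Lemma \ref{lem:bruhat}. Thus $u\le_R vs_i\le_R v$, and \eqref{eq:between} applies.

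If $ys_i>y$, put $\beta=-v\alpha_i$. Lemma \ref{lem:bruhat} gives $u'=vs_iy^{-1}=s_\beta u$. Let $j\in I$. Both $u\omega_j$ and $u'\omega_j$ lie in $\Gamma^v$, because $u\le_R v$ and $u'\le_R vs_i\le_R v$. Since $y\alpha_i$ is positive,
\[
\langle\beta^\vee,u\omega_j\rangle=-\langle y\alpha_i^\vee,\omega_j\rangle\le0.
\]
Using \eqref{eq:polytope}, Proposition \ref{prop:reflection} and $\mu_v=\mu_u$ in turn, we obtain
\[
0\ \le\ \langle\mu_{vs_i},u'\omega_j\rangle-M_{u'\omega_j}\ \le\ \langle\mu_v,u\omega_j\rangle-M_{u\omega_j}\ =\ 0 .
\]
So $\mu_{vs_i}$ satisfies the equations \eqref{eq:vertex} that define $\mu_{u'}$.
\end{proof}

Since $v_w\le w$ for all $v$, the last assertion of Theorem \ref{thm:A} follows from \eqref{eq:polytope}.

\begin{corollary}\label{cor:main}
Every $P\in\Pw$ is the convex hull of its vertices $\mu_v$ with $v\le w$.
\end{corollary}

\begin{example}
In type $G_2$, let $w=s_1s_2s_1$, so that $w_0=w\cdot y$ with $y=s_2s_1s_2$. The step from $w_0$ to $w_0s_1=s_2s_1\cdot y$ falls under the second case of the proof, and it gives $\mu_{w_0s_1}=\mu_{s_2s_1}$. By \eqref{eq:between}, three consecutive edges collapse on each side of the dodecagon. The remaining vertices are indexed by $e$, $s_1$, $s_2$, $s_1s_2$, $s_2s_1$ and $w$.
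\end{example}

\end{document}
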